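\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T2A,OT1]{fontenc}
\DeclareSymbolFont{cyrillic}{T2A}{cmr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrillic}{216}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\pb}{{\overline{\mathfrak{p}}}}
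\newcommand{\Lb}{\overline{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\Fil}{\mathrm{Fil}}

\begin{document}

\title[Mazur's growth number conjecture at non-ordinary primes]{Mazur's growth number conjecture in analytic rank one at non-ordinary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1983, B.~Mazur predicted that the rank of an elliptic curve can be unbounded in only one $\bZ_p$-extension of an imaginary quadratic field $K$, the anticyclotomic one. In analytic rank one over $K$, the known results depend on the nonvanishing of a $p$-adic height or on conditions checked curve by curve. We prove the conjecture in analytic rank at most one, with no such hypothesis, for modular abelian varieties at odd split non-ordinary primes with $a_p\neq0$. In arbitrary rank we find a quadratic obstruction to rank growth, and over number fields in which $p$ splits completely we give a criterion for bounded growth in which logarithms take the place of heights. For $a_p=0$ we obtain the predicted statement only at every other layer.
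\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Mazur's growth number conjecture}

Let $f=\sum a_nq^n\in S_2(\Gamma_0(N))$ be a newform with Hecke field $\bQ_f$, and let $A/\bQ$ be an abelian variety in the associated isogeny class on which the ring of integers $\cO_f$ acts. Fix an odd prime $p\nmid N$ and an imaginary quadratic field $K$ such that
\begin{equation}\label{eq:spl}
p\cO_K=\pp\pb\quad\textrm{with $\pp\neq\pb$.}\tag{spl}
\end{equation}
The $\bZ_p$-extensions $K_\infty=\bigcup_nK_n$ of $K$ are parametrized by $\mathbf{P}^1(\bQ_p)$. The following conjecture was made in \cite[\S18]{Maz} for ordinary elliptic curves; see \cite{LS,GHKL,KMS,Lim} for its extensions to supersingular primes and to abelian varieties.

\begin{conj}[Mazur]\label{conj}
Suppose that $f$ does not have CM by $K$. Then the rank of $A(K_n)$ is bounded as $n\to\infty$, unless $K_\infty/K$ is the anticyclotomic $\bZ_p$-extension and $L(f/K,s)$ has root number $-1$.
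\end{conj}

Two directions are well understood. The cyclotomic one is covered by the theorems of Kato \cite{Kato} and Rohrlich \cite{Roh}. In the anticyclotomic one the growth comes from Heegner points \cite{CV}, and Perrin-Riou's main conjecture describes it precisely; for supersingular elliptic curves that conjecture was formulated, and proved under some hypotheses, by Castella--Wan \cite{CW}.

In the other directions there is no general nonvanishing theorem for the twisted central values. Suppose that $L(f/K,s)$ has a simple zero at $s=1$. The relevant two-variable $p$-adic $L$-function then vanishes on the anticyclotomic line, and one has to show that it vanishes on no other line through the origin. Its first derivative is a $p$-adic height, as in the $\Lambda$-adic Gross--Zagier formula of \cite{CW}, and this height is not known to be nonzero in general. For ordinary elliptic curves, Kundu--Lei \cite{KuL} prove the conjecture in rank one assuming, among other things, that it is nonzero.

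The aim of this paper is to remove this obstacle at non-ordinary primes with $a_p\neq0$.

\subsection{Statement of the main results}

Fix a prime $\lambda\mid p$ of $\bQ_f$, with completion $L$ and valuation ring $\cO$. We assume throughout that
\begin{equation}\label{eq:nord}
a_p\in\lambda.\tag{n-ord}
\end{equation}
The form $f$ may be ordinary at the other primes above $p$.

\begin{ThmA}
Assume that:
\begin{itemize}
\item \eqref{eq:spl} and \eqref{eq:nord} hold,
\item $a_p\neq0$,
\item ${\rm ord}_{s=1}L(f/K,s)\leqslant1$.
\end{itemize}
Let $K_\infty/K$ be any $\bZ_p$-extension, different from the anticyclotomic one if $L(f/K,1)=0$. Then the $\cO$-corank of $\Sel_{\lambda^\infty}(A/K_n)$ is bounded as $n\to\infty$. In particular, Conjecture~\ref{conj} holds.
\end{ThmA}

Nothing is assumed about heights, Iwasawa invariants, the factorization of $N$, the global Galois image or the class number of $K$.

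For an elliptic curve $E$, the conditions on $a_p$ mean that $p=3$ and $a_3=\pm3$, which holds for a positive proportion of all curves. Suppose in addition that $N$ is prime to the discriminant $D_K$ and that $E/K$ has root number $-1$. Granting Goldfeld's conjecture, whose proof is announced in \cite{OA}, Theorem~A then gives Conjecture~\ref{conj} for $100\%$ of the quadratic twists of $E$ of discriminant prime to $3ND_K$.

To state the other results we need coordinates. Let $G\simeq\bZ_p^2$ be the Galois group of the maximal abelian pro-$p$ extension of $\bQ_p$, and fix a topological generator $\gamma_0$ of its inertia subgroup. Let $F$ be a number field in which $p$ splits completely, let $F_\infty=\bigcup_nF_n$ be a $\bZ_p$-extension, and let $\gamma$ be a topological generator of $\Gamma=\Gal(F_\infty/F)$. Each place $v\mid p$ gives a homomorphism $G\to\Gamma$, and we define $s_v\in\bZ_p$ by $\gamma_0\mapsto\gamma^{s_v}$. Thus $v$ ramifies if and only if $s_v\neq0$, in which case we write
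\[
s_v=p^{m_v}u_v,\qquad u_v\in\bZ_p^\times.
\]
For $F=K$, the point $(s_\pp:s_\pb)$ determines the extension, and the anticyclotomic extension is $(1:-1)$.

\begin{ThmB}
Assume \eqref{eq:spl}, \eqref{eq:nord} and $a_p\neq0$. Let $K_\infty/K$ be a non-anticyclotomic $\bZ_p$-extension in which the rank of $A(K_n)$ is unbounded. Then:
\begin{enumerate}
\item Both $\pp$ and $\pb$ ramify in $K_\infty$, and $-u_\pb/u_\pp$ is a square in $L$.
\item If $m_\pp=m_\pb$ and $\Sha(A/K)[\lambda^\infty]$ is finite, then $A(K)$ has $\cO_f$-rank at least $3$.
\end{enumerate}
\end{ThmB}

For example, an elliptic curve with $a_3=\pm3$, of any rank, satisfies the conjecture in every $\bZ_3$-extension of $K$ with $u_\pp\equiv u_\pb\pmod 3$.

Let $V$ be the rational $\lambda$-adic Tate module of $A$, let $\Sel(F,V)$ be its Bloch--Kato Selmer group, and let $\log_v:\Sel(F,V)\to L$ be the logarithm at $v\mid p$, normalized in the same way at every $v$.

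\begin{ThmC}
Assume \eqref{eq:nord} and $a_p\neq0$. Let $F$ be a number field in which $p$ splits completely, and let $F_\infty/F$ be a $\bZ_p$-extension for which the $s_v$ are all nonzero and of the same valuation (for example, the cyclotomic one). If the bilinear form
\[
b(x,y)=\sum_{v\mid p}s_v\log_v(x)\log_v(y)
\]
is nondegenerate on $\Sel(F,V)$, then the $\cO$-corank of $\Sel_{\lambda^\infty}(A/F_n)$ is bounded.
\end{ThmC}

In Corollary~\ref{cor:dih} we verify the nondegeneracy over dihedral fields when the Selmer group is generated by points and has multiplicity one.

These results fall short of Conjecture~\ref{conj} in several ways. In higher rank they only restrict the possible exceptions, and they say nothing when $A$ is ordinary at $p$. They also exclude $a_p=0$, and hence the elliptic curves at supersingular primes $p>3$ considered in \cite{CW}. In that case we prove half of Theorem~A: in a non-anticyclotomic $\bZ_p$-extension, the Selmer corank stops growing either at all large even layers or at all large odd layers (Theorem~\ref{thm:ap0}).

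\subsection{Outline of the proofs}

Let $\Lambda=\cO[[\Gamma]]$. At a ramified place $v\mid p$, the local Iwasawa cohomology is free of rank $2$ over $\Lambda$, and at each finite order character $\chi$ the Bloch--Kato condition is a line in its fibre. When $a_p=0$, these lines are specializations of Kobayashi's two signed submodules \cite{Kob03}. The proofs rest on two facts about the case $a_p\neq0$.
\begin{itemize}
\item[-] \emph{Every} infinite set of these lines is Zariski dense over the fraction field of $\Lambda$ (Theorem~\ref{thm:dense}).
\item[-] After a change of coordinates with bounded coefficients, the lines are the same at all ramified places, whatever the numbers $s_v$ are (Lemma~\ref{lem:dil}).
\end{itemize}
So if new Selmer classes, nontrivial at the ramified places, appear at infinitely many layers, however sparse, then the global Iwasawa cohomology meets every member of a one-parameter family of local conditions. Over $K$ this forces an identity
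\begin{equation}\label{eq:intro}
\varphi^{m_\pb}\cL_\pb(z)=c\cdot\varphi^{m_\pp}\cL_\pp(z)
\end{equation}
between the Perrin-Riou regulators of all global classes $z$, where $c$ is a scalar power series. Global reciprocity gives $c(0)^2=-u_\pb/u_\pp$, which is the first part of Theorem~B. In analytic rank at most one, we evaluate \eqref{eq:intro} at the trivial character on an eigenvector for complex conjugation, and find that $s_\pb=-s_\pp$.

We close with the sources of the ingredients and the closest earlier work. The logarithm matrix and the factorization in Lemma~\ref{lem:fac} are due to Sprung \cite{Spr}, and two-variable versions are in B\"uy\"ukboduk--Lei \cite{BL}. Lemma~\ref{lem:dil} is an explicit form of the $\Gamma$-action on a Wach module \cite{Ber04}. Theorem~\ref{thm:dense} may be seen as a strengthening, for the representations at hand, of the vanishing of universal norms \cite{CG,Ber05}, which concerns a single class that is crystalline at all layers. Theorem~C is modelled on the fact that the heights attached to two splittings of the Hodge filtration differ by a multiple of the square of the logarithm, used by Bernardi--Perrin-Riou \cite{BPR} and Kobayashi \cite{Kob13}. That fact shows that \emph{some} height is nonzero; the point here is that unbounded growth would make \emph{all} of them degenerate. The works \cite{GHKL,KuL,Lim} prove cases of Conjecture~\ref{conj} under further hypotheses, such as conditions on heights or Iwasawa invariants. At supersingular primes with root number $-1$, Kleine--Matar--Sujatha \cite{KMS} give examples with at most three $\bZ_p$-extensions of unbounded rank.

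\section{Logarithm matrices}\label{sec:log}

Let $\varpi$ be a uniformizer of $\cO$, and put
\[
\Lambda=\cO[[X]],\qquad\cQ={\rm Frac}(\Lambda),\qquad\cK=L((X)).
\]
Let $\cH\subset L[[X]]$ be the ring of series converging on the open unit disc. For $\zeta\in\mu_{p^\infty}$ we write $g_\zeta$ for the value of $g$ at $X=\zeta-1$. For nonzero $s\in\bZ_p$, let $\sigma_s$ be the substitution $X\mapsto(1+X)^s-1$, and write $g^\iota=\sigma_{-1}(g)$. Set $\omega_n=(1+X)^{p^n}-1$, and $\Phi_n=\omega_n/\omega_{n-1}$ for $n\geqslant1$. We shall often use that a nonzero element of $\Lambda$ has only finitely many zeros.

\subsection{The matrix $M$}

Let $e_1,e_2$ be the standard basis of column vectors, and define
\[
C=\begin{pmatrix}a_p&1\\-p&0\end{pmatrix},\qquad
C_n=\begin{pmatrix}a_p&1\\-\Phi_n&0\end{pmatrix},\qquad
H_n=C_n\cdots C_1,\qquad M_n=C^{-n}H_n,
\]
with $H_0=1$. Since $\det H_n=\omega_n/X$, we have
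\begin{equation}\label{eq:adj}
\omega_nH_n^{-1}=X\,\adj(H_n).
\end{equation}
Modulo $(\varpi,X)$ all the $C_n$ are equal to the same nilpotent matrix, so $H_n\to0$ in the $(\varpi,X)$-adic topology.

The eigenvalues of $C$ are distinct \cite{CE}, and by \eqref{eq:nord} their valuations lie in $(0,1)$. Let $h<1$ be the larger valuation. Then $M_n$ has coefficients of size $O(p^{hn})$, and $M_{n+1}\equiv M_n\pmod{\omega_n}$ because $\Phi_{n+1}\equiv p\pmod{\omega_n}$. By the standard convergence criterion \cite[\S1.2]{PR}, the $M_n$ converge to a matrix $M$ over $\cH$ of growth $O(\log^h)$, and
\[
M\equiv M_n\pmod{\omega_n},\qquad M(0)=1,\qquad\det M=\frac{\log(1+X)}{X}.
\]
If $\zeta$ has order $p^n>1$, then $(H_{n-1})_\zeta$ is invertible and $(C_n)_\zeta$ has image spanned by $e_1$. Hence $M_\zeta$ has rank one, with image spanned by $C^{-n}e_1$. We set
\[
\ell_\zeta:=\ker(M_\zeta)\subset\Lb^2.
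\]
If $a_p=0$, then $M$ is diagonal, and $\ell_\zeta$ is spanned by $e_1$ for odd $n$ and by $e_2$ for even $n$.

\begin{lem}\label{lem:fac}
Let $R=\cO[[X,Y]]$, and let $\theta_n\in R^2$ for $n\geqslant0$. Suppose that $\theta_{n+1}\equiv C\theta_n\pmod{\omega_n}$, and that $(\theta_n)_\zeta$ is a multiple of $e_1$ whenever $\zeta$ has order $p^n>1$. Then there is $y\in R^2$ with $\theta_n\equiv H_ny\pmod{\omega_n}$ for all $n$.
\end{lem}

\begin{proof}
If $\zeta$ has order $p^k$ with $1\leqslant k\leqslant n$, then $(\theta_n)_\zeta$ is a multiple of $C^{n-k}e_1$, which spans the image of the singular matrix $(H_n)_\zeta$. So $\adj(H_n)\theta_n$ vanishes at all these $\zeta$, and is divisible by $\omega_n/X$. Thus $y_n:=H_n^{-1}\theta_n$ lies in $R^2$.

For $k\geqslant n$ we have $H_k\equiv C^{k-n}H_n$ and $\theta_k\equiv C^{k-n}\theta_n$ modulo $\omega_n$. As $R/\omega_n$ has no $p$-torsion, it follows that $H_n(y_k-y_n)\equiv0\pmod{\omega_n}$. By \eqref{eq:adj}, the sequence $y_n$ is Cauchy, and its limit has the required property.
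\end{proof}

\begin{lem}\label{lem:dil}
We have $\sigma_p(M)=CMC_1^{-1}$, and for $u\in\bZ_p^\times$ we have $\sigma_u(M)=MG_u$ with $G_u\in{\rm GL}_2(\Lambda)$. Consequently, for $s=p^mu$,
\[
\sigma_s(M)=C^mMG_s\quad\textrm{with $G_s\in{\rm GL}_2(\cQ)$.}
\]
\end{lem}

\begin{proof}
The first formula follows from $\sigma_p(C_n)=C_{n+1}$. For the second, the quotient $\sigma_u(\Phi_n)/\Phi_n$ lies in $\Lambda$ and takes the value $1$ at every root of $\omega_{n-1}$. Since $C_n$ is the product of ${\rm diag}(1,\Phi_n)$ and a matrix in ${\rm SL}_2(\cO)$, we get $C_n^{-1}\sigma_u(C_n)=1+\omega_{n-1}B_n$ with $B_n$ a matrix over $\Lambda$. By \eqref{eq:adj}, the matrices $G_{u,n}=H_n^{-1}\sigma_u(H_n)$ therefore satisfy
\[
G_{u,n}=G_{u,n-1}+X\,\adj(H_{n-1})\,B_n\,\sigma_u(H_{n-1}).
\]
So they have entries in $\Lambda$ and converge to some $G_u$. Passing to the limit in $M_nG_{u,n}=\sigma_u(M_n)$ gives $MG_u=\sigma_u(M)$, and $\det G_u=uX/\sigma_u(X)$ is a unit. The last assertion follows by induction on $m$.
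\end{proof}

\subsection{Zariski density of the lines $\ell_\zeta$}

By a \emph{form} we mean a nonzero homogeneous polynomial in the two coordinates of a column vector $y$.

\begin{thm}\label{thm:dense}
Assume that $a_p\neq0$, and let $Q$ be a form with coefficients in $\Lambda$. Then $Q_\zeta$ vanishes on $\ell_\zeta$ for only finitely many $\zeta$.
\end{thm}

Call a form $q$ with coefficients in $L$ \emph{bounded} if $q(My)$ is a multiple, by an element of ${\rm Frac}(\cH)$, of a form with coefficients in $\Lambda$.

\begin{lem}\label{lem:bounded}
If $a_p\neq0$, there is no square-free bounded form of positive degree.
\end{lem}

\begin{proof}
Suppose that $q$ is such a form, of degree $k$, and write $Q(y)=g\cdot q(My)$ with $Q$ a form over $\Lambda$.

\emph{The case $k\geqslant2$.} The discriminant of $Q$ is nonzero, so it does not vanish at any $\zeta$ of order $p^n$ with $n\gg0$. Fix such a $\zeta$, and work over the discrete valuation ring $\Lb[[\pi]]$, where $\pi=1+X-\zeta$. As $\det M$ has a simple zero at $\zeta$, we can write $M=P\,{\rm diag}(1,\pi)P'$ with $P$ and $P'$ invertible. The vector $P_\zeta e_1$ spans the image of $M_\zeta$, so it is a multiple of $C^{-n}e_1$. Write
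\[
q(Py)=\sum_{i=0}^kb_iy_1^{k-i}y_2^i,\qquad\textrm{so that}\qquad
Q(P'^{-1}y)=\sum_{i=0}^kgb_i\pi^iy_1^{k-i}y_2^i.
\]
Both forms are integral, with square-free reduction. Hence one of $b_0,b_1$ is a unit, and one of $gb_{k-1}\pi^{k-1}$, $gb_k\pi^k$ is a unit. The latter gives ${\rm ord}_\pi(g)\leqslant1-k$. Since $gb_0$ is integral, $b_0$ is not a unit; that is,
\[
q(C^{-n}e_1)=0.
\]
So $b_1$ is a unit, and the integrality of $gb_1\pi$ forces $k=2$.

Thus the lines $L\cdot C^{-n}e_1$, for $n\gg0$, take at most two values, and so $C^2$ fixes $Le_1$. But $C^2e_1=a_pCe_1-pe_1$ and $Ce_1\notin Le_1$. Hence $a_p=0$, a contradiction.

\emph{The case $k=1$.} View $q$ and $Q=gqM$ as row vectors. By Lemma~\ref{lem:dil},
\begin{equation}\label{eq:frob}
\sigma_p(Q)C_1=\sigma_p(g)\,qCM,
\end{equation}
so $qC$ is also bounded. If $qC$ is not proportional to $q$, their product is a square-free bounded quadratic form, which we have excluded. If it is proportional, then \eqref{eq:frob} shows that $\sigma_p(Q)C_1$ is proportional to $Q$. Writing $Q=(r_1,r_2)$, this says that
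\[
r_1\sigma_p(r_1)=r_2\bigl(a_p\sigma_p(r_1)-\Phi_1\sigma_p(r_2)\bigr).
\]
We may assume that $Q\not\equiv0\pmod\varpi$. Reducing modulo $\varpi$ gives
\[
\bar r_1(X)\bar r_1(X^p)=-X^{p-1}\bar r_2(X)\bar r_2(X^p).
\]
Then $\bar r_1$ and $\bar r_2$ are both nonzero, and comparing orders at $X=0$ shows that $p+1$ divides $p-1$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Suppose that the set $Z$ of $\zeta\neq1$ with $Q_\zeta(\ell_\zeta)=0$ is infinite. Passing to a factor, we may assume that $Q$ is irreducible over $\cQ$ and of positive degree. Since $Q$ and $M$ have coefficients in $L$, the set $Z$ is stable under $\Gal(\Lb/L)$. So there is $u\in\bZ_p^\times$ of infinite order such that $Z$ is stable under $\zeta\mapsto\zeta^u$.

By Lemma~\ref{lem:dil} we have $M_{\zeta^u}=M_\zeta(G_u)_\zeta$, and hence $(G_u)_\zeta^{-1}\ell_\zeta=\ell_{\zeta^u}$. Therefore the form
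\[
Q'(y):=(\sigma_uQ)(G_u^{-1}y)
\]
also vanishes on $\ell_\zeta$ for every $\zeta\in Z$. The resultant of $Q$ and $Q'$ is an element of $\Lambda$ with infinitely many zeros, so it is zero. As $Q$ is irreducible, $Q'$ is a scalar multiple of $Q$.

Now put $\tilde q(y)=Q(M^{-1}y)$. Then $(\sigma_u\tilde q)(y)=Q'(M^{-1}y)$ is a scalar multiple of $\tilde q(y)$, so the ratios of the coefficients of $\tilde q$ are fixed by $\sigma_u$. We have $\cK=L((t))$ with $t=\log(1+X)$, and $\sigma_u(t)=ut$, so the fixed field of $\sigma_u$ is $L$. Thus $\tilde q=gq$ with $q$ a form over $L$ and $g\in{\rm Frac}(\cH)$. The form $q$ is bounded, and it is square-free because $Q$ is irreducible over a field of characteristic zero. This contradicts Lemma~\ref{lem:bounded}.
\end{proof}

\section{Selmer groups}\label{sec:sel}

\subsection{Local conditions at $p$}

Let $T\subset V$ be the $\lambda$-adic Tate module of $A$. A polarization gives a nondegenerate alternating $L$-bilinear pairing $V\times V\to L(1)$, and hence one on $D=D_{\rm cris}(V)$, which we denote by $[\,,\,]$. The operator $\varphi^{-1}$ on $D$ has characteristic polynomial $x^2-a_px+p$. By \eqref{eq:nord} and weak admissibility, the line $\Fil^0D$ is not stable under $\varphi$. Fix a basis $\delta$ of this line, and identify $D$ with $L^2$ by $e_1=\varphi\delta$ and $e_2=\varphi^2\delta$. Then
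\[
\varphi^{-1}=C,\qquad[Cx,Cy]=p[x,y].
\]

We regard the dual exponential $\exp^*$ on $H^1(\bQ_p,V)$ as $L$-valued by means of $\delta$. Its kernel is $H^1_f(\bQ_p,V)$, and we normalize the logarithm on this line so that the local Tate pairing is
\begin{equation}\label{eq:tate}
\langle x,x'\rangle=\log(x)\exp^*(x')\qquad\textrm{for $x\in H^1_f(\bQ_p,V)$, $x'\in H^1(\bQ_p,V)$.}
\end{equation}
Set
\[
d_0:=(1-\varphi)(1-p^{-1}\varphi^{-1})^{-1}\delta.
\]
Like $\delta$, this nonzero vector is not an eigenvector of $C$. Choose $d_1\in D$ with $[d_1,d_0]=1$.

Write $G=\gamma_0^{\bZ_p}\times U$, where $U$ fixes the cyclotomic $\bZ_p$-extension, and identify $\cO[[G]]$ with $R=\cO[[X,Y]]$, with $\gamma_0=1+X$ and $\cO[[U]]=\cO[[Y]]$. Let $\bT_G=T\otimes R$, with the Galois action twisted by the inverse of the tautological character. The representation $T/\varpi T$ of $G_{\bQ_p}$ is irreducible \cite[Thm.~2.6]{Edi}, so its $H^0$ and $H^2$ vanish. It follows that $H^1(\bQ_p,\bT_G)$ is free of rank $2$ over $R$, and that its formation commutes with base change. It carries the $R[1/p]$-valued Tate pairing $\langle\,,\,\rangle$, which is linear in the first variable and semilinear in the second for the involution $\iota$ inverting group elements. We write $z_\eta$ for the specialization of a class $z$ at a character $\eta$, and $\cH(G)$ for the algebra of $L$-valued locally analytic distributions on $G$.

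\begin{thm}[Perrin-Riou, Loeffler--Zerbes]\label{thm:LZ}
There is an $R$-linear map $\cL:H^1(\bQ_p,\bT_G)\to\cH(G)\otimes_LD$ with the following properties.
\begin{enumerate}
\item The component of $\cL(z)$ on which $\varphi$ has slope $-r$ is bounded in the direction of $U$, and of order $r$ in the direction of $\gamma_0$.
\item For every finite order character $\eta$ of $G$, the value $\cL(z)(\eta)$ vanishes if and only if $z_\eta\in H^1_f$. If $\eta(\gamma_0)$ has order $p^n>1$, this value is a multiple of $\varphi^{n+1}\delta$. For the trivial character, $\cL(z)(\one)=\exp^*(z_\one)\,d_0$.
\item There is $w\in R[1/p]^\times$ such that $[\cL(z),\cL(z')^\iota]=w\cdot\log(\gamma_0)\cdot\langle z,z'\rangle$ for all $z,z'$.
\end{enumerate}
\end{thm}

\begin{proof}
Take the two-variable regulator of \cite[Thm.~4.7]{LZ}, which extends the construction of \cite{PR}, and project to the trivial tame character. Its coefficients lie in the completion of the unramified $\bZ_p$-extension, on which $U$ acts through the tautological character \cite[Prop.~4.9]{LZ}. Divide it by a generator $\Omega$ of the Yager module of \cite[\S3]{LZ}, chosen with augmentation $1$. This is a unit power series in $Y$, and the quotient $\cL$ has coefficients in $L$.

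Property (1) is \cite[Prop.~4.8]{LZ}. By the interpolation formula \cite[Thm.~4.15]{LZ}, $\cL(z)(\eta)$ is the image of the dual exponential of $z_\eta$ under a nonzero multiple of $\varphi^{n+1}$ if $\eta$ has conductor $p^{n+1}>p$, and under a ratio of Euler factors if $\eta$ is unramified. These Euler factors are invertible by the Weil bound, which gives (2). Property (3) is the explicit reciprocity law \cite[Thm.~4.17]{LZ}, with $w$ a constant multiple of $(\Omega\Omega^\iota)^{-1}$.
\end{proof}

\begin{cor}\label{cor:col}
There is an $R$-linear map ${\rm Col}:H^1(\bQ_p,\bT_G)\to R[1/p]^2$ with $\cL=M\cdot{\rm Col}$.
\end{cor}

\begin{proof}
By property (1), after multiplying $z$ by a power of $p$ we can find $\theta_n\in R^2$ with $\theta_n\equiv C^n\cL(z)\pmod{\omega_n}$ for all $n$. Let $\zeta$ have order $p^n>1$. By (2), the second coordinate of $(\theta_n)_\zeta$ vanishes at every finite order character of $U$, so it is zero. Lemma~\ref{lem:fac} gives $y\in R^2$ with $\cL(z)\equiv My\pmod{\omega_n}$ for all $n$. At any character of $U$, the difference $\cL(z)-My$ is a series of growth $O(\log^h)$ which vanishes at all $\zeta$. Since $h<1$, it is zero. Finally, $y$ is unique because $\det M\neq0$.
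\end{proof}

Now let $F$, $F_\infty$ and $s_v$ be as in the Introduction. Identify $\cO[[\Gamma]]$ with $\Lambda$ by $\gamma=1+X$, and define $\bT=T\otimes\Lambda$ as above. From now on $\chi$ denotes a finite order character $\Gamma\to\Lb^\times$. We put $V_\chi=\bT\otimes_{\Lambda,\chi}\Lb$ and $\zeta=\chi(\gamma)$, and ``almost all'' means all but finitely many. Let $\Sigma$ be the set of places $v\mid p$ with $s_v\neq0$. For each $v\mid p$, base change along $G\to\Gamma$ gives a $\Lambda$-linear map
\[
\cL_v:H^1(F_v,\bT)\longrightarrow\cH^2,
\]
whose specialization at any $\chi$ has kernel $H^1_f(F_v,V_\chi)$.

\begin{lem}\label{lem:local}
Let $v\mid p$ and $z,z'\in H^1(F_v,\bT)$.
\begin{enumerate}
\item If $v\in\Sigma$, then $\cL_v(z)=C^{m_v}My_v(z)$ for a $\Lambda$-linear map $y_v$ with values in $\cQ^2$. If $v\notin\Sigma$, then $y_v:=\cL_v$ already has values in $\cQ^2$.
\item There is $w_v\in\Lambda[1/p]^\times$, whose constant term $w_0$ does not depend on $v$, such that
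\[
[\cL_v(z),\cL_v(z')^\iota]=s_vw_v\log(1+X)\langle z,z'\rangle.
\]
In particular, $\cL_v$ is injective for $v\in\Sigma$.
\item We have $\cL_v(z)=\alpha_v(z)d_0+X\beta_v(z)d_1$ with $\alpha_v(z),\beta_v(z)\in L[[X]]$, and $\alpha_v(z)(0)=\exp^*(z_\one)$. If $z_\one\in H^1_f(F_v,V)$, then
\[
\beta_v(z)(0)=w_0s_v\log(z_\one).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Base change sends $M$ to $\sigma_{s_v}(M)$ if $v\in\Sigma$, and to $M(0)=1$ otherwise. So (1) follows from Corollary~\ref{cor:col} and Lemma~\ref{lem:dil}. Part (2) follows from Theorem~\ref{thm:LZ}(3) and the nondegeneracy of the Tate pairing. The first assertion in (3) is Theorem~\ref{thm:LZ}(2). For the second, choose $z'$ with $\exp^*(z'_\one)\neq0$, compare the coefficients of $X$ in (2), and use \eqref{eq:tate}.
\end{proof}

\subsection{Global classes}

Let $\mathfrak{G}$ be the Galois group of the maximal extension of $F$ unramified outside $Np\infty$. For $v\nmid p$ we have $H^1(F_v,V_\chi)=0$, so $\Sel(F,V_\chi)$ consists of the classes in $H^1(\mathfrak{G},V_\chi)$ lying in $H^1_f$ at all $v\mid p$. We write $\Sel_{\rm str}(F,V)$ for the subspace of $\Sel(F,V)$ of classes that are trivial at all $v\mid p$. By Shapiro's lemma,
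\begin{equation}\label{eq:corank}
{\rm corank}_\cO\,\Sel_{\lambda^\infty}(A/F_n)=\sum_{\chi^{p^n}=1}\dim\Sel(F,V_\chi).
\end{equation}

Set $\bH=H^1(\mathfrak{G},\bT)$ and $\bH^2=H^2(\mathfrak{G},\bT)$. These are finitely generated $\Lambda$-modules. We apply the local maps above to global classes through localization.

\begin{lem}\label{lem:lift}
The map $\bH\otimes_{\Lambda,\chi}\Lb\to H^1(\mathfrak{G},V_\chi)$ is injective for all $\chi$ and bijective for almost all $\chi$. It is bijective for $\chi=\one$ if $\Sel_{\rm str}(F,V)=0$. Moreover, $\bH$ has no $X$-torsion.
\end{lem}

\begin{proof}
Let $P$ generate the kernel of $\chi$ on $\Lambda$. The first assertion follows from the exact sequence
\[
0\longrightarrow\bH/P\bH\longrightarrow H^1(\mathfrak{G},\bT/P\bT)\longrightarrow\bH^2[P]\longrightarrow0,
\]
whose last term is finite for almost all $P$. If $\Sel_{\rm str}(F,V)=0$, then $H^2(\mathfrak{G},V)=0$ by Poitou--Tate duality. So $\bH^2/X\bH^2$ is finite, and therefore so is $\bH^2[X]$. Finally, $\bH[X]$ is a quotient of $H^0(\mathfrak{G},T)=0$.
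\end{proof}

Define submodules $\bH''\subset\bH'\subset\bH$ by
\[
\bH'=\{z:\cL_v(z)=0\textrm{ for all $v\mid p$ outside $\Sigma$}\},\qquad
\bH''=\{z:\cL_v(z)=0\textrm{ for all $v\mid p$}\}.
\]
By Lemma~\ref{lem:local}(1), each is the kernel of a $\Lambda$-linear map from $\bH$ to a finite-dimensional $\cQ$-vector space. The formation of such a kernel commutes with specialization at almost all $\chi$, because the image becomes a free direct summand of a lattice after inverting one nonzero element of $\Lambda$. By Lemma~\ref{lem:local}(2), the classes in $\bH''$ are trivial at every $v\in\Sigma$. Write
\[
\loc_\Sigma:\Sel(F,V_\chi)\longrightarrow\bigoplus_{v\in\Sigma}H^1(F_v,V_\chi),
\]
and let $\cX$ be the set of $\chi$ for which this map is nonzero.

\begin{lem}\label{lem:inj}
If $\loc_\Sigma$ is injective on $\Sel(F,V)$, then almost every $\chi$ with $\Sel(F,V_\chi)\neq0$ belongs to $\cX$.
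\end{lem}

\begin{proof}
Since $\bH/\bH''$ is torsion-free, $(\bH''/X\bH'')[1/p]$ injects into $H^1(\mathfrak{G},V)$. Its image consists of Selmer classes in the kernel of $\loc_\Sigma$, so it is zero. Hence $\bH''$ is a torsion module. For almost all $\chi$, the kernel of $\loc_\Sigma$ on $\Sel(F,V_\chi)$ is spanned by the image of $\bH''$, and so vanishes.
\end{proof}

Let $W\subset(\cK^2)^\Sigma$ be the $\cK$-span of the vectors $(C^{-m_v}\cL_v(z))_{v\in\Sigma}$ with $z\in\bH'$.

\begin{prop}\label{prop:W}
\begin{enumerate}
\item There are $\kappa_v\in L[[X]]$ with $\kappa_v(0)=u_v^{-1}$ such that
\[
\sum_{v\in\Sigma}\kappa_v\,[x_v,(x'_v)^\iota]=0\qquad\textrm{for all $x,x'\in W$.}
\]
In particular, $\dim_\cK W\leqslant\#\Sigma$.
\item If $a_p\neq0$ and $\cX$ is infinite, then $W\cap\ell^\Sigma\neq0$ for every line $\ell\subset\cK^2$.
\item Let $a_p=0$ and $i\in\{1,2\}$. If $\cX$ contains characters of order $p^n$ for infinitely many $n\equiv i\pmod2$, then $W\cap(\cK e_i)^\Sigma\neq0$.
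\end{enumerate}
\end{prop}

\begin{proof}
For $z,z'\in\bH'$, the sum over all places of the local pairings $\langle z,z'\rangle$ is zero. The terms with $v\notin\Sigma$ vanish at every $\chi$, because there both classes specialize into $H^1_f$, so these terms are zero. Lemma~\ref{lem:local}(2) and the formula $[Cx,Cy]=p[x,y]$ now give the relation in (1), with $\kappa_v=w_0/(u_vw_v)$. So $W$ is totally isotropic for a nondegenerate sesquilinear form on a space of dimension $2\#\Sigma$, which gives the bound.

For (2) and (3), let $g_1,\dots,g_r\in(\Lambda^2)^\Sigma$ be a $\cQ$-basis of the $\cQ$-span of the vectors $(y_v(z))_{v\in\Sigma}$, $z\in\bH'$. Then $Mg_1,\dots,Mg_r$ is a $\cK$-basis of $W$. Consider the matrix
\[
N(y)=\bigl([g_{j,v},y]\bigr)_{1\leqslant j\leqslant r,\;v\in\Sigma},
\]
whose entries are linear in $y$. For nonzero $y\in\cK^2$, the rows of $N(y)$ are dependent if and only if $W\cap(\cK\cdot My)^\Sigma\neq0$.

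Take $\chi\in\cX$, outside a suitable finite set, and $x\in\Sel(F,V_\chi)$ with $\loc_\Sigma(x)\neq0$. By Lemma~\ref{lem:lift} and the remarks following it, $x$ comes from $\bH'\otimes_{\Lambda,\chi}\Lb$ but not from $\bH''\otimes_{\Lambda,\chi}\Lb$. So the vector $(y_v(x))_{v\in\Sigma}$ is a nonzero linear combination of the $(g_j)_\zeta$. Since $x$ is a Selmer class, $M_\zeta y_v(x)=0$; that is, $y_v(x)\in\ell_\zeta$ for all $v\in\Sigma$. Hence $r\geqslant1$, and every $r\times r$ minor of $N(y)$, specialized at $\zeta$, vanishes on $\ell_\zeta$.

In case (2), Theorem~\ref{thm:dense} shows that these minors are identically zero, and the claim follows since $M\in{\rm GL}_2(\cK)$. In case (3), the minors of $N(e_i)$ have infinitely many zeros, so they vanish, and $Me_i$ is a multiple of $e_i$.
\end{proof}

\subsection{Localization of rational points}

The next lemma is an application of the $p$-adic analytic subgroup theorem; \emph{cf.} Burungale--Skinner--Wan \cite{BSW} for closely related statements. We use that theorem in the following form \cite{FP}. Let $B$ be an abelian variety over $\overline\bQ\subset\bC_p$, let $\mathfrak{w}\subset{\rm Lie}(B)$ be a $\overline\bQ$-subspace, and let $x\in B(\overline\bQ)$ satisfy $\log(x)\in\mathfrak{w}\otimes\bC_p$. Then $x$ lies in an algebraic subgroup whose Lie algebra is contained in $\mathfrak{w}$.

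\begin{lem}\label{lem:baker}
Let $F'/F$ be a finite abelian extension with group $\Delta$, let $\psi$ be a character of $\Delta$, and let $v\mid p$ be a place of $F$. If the $\psi$-eigenspace of $A(F')\otimes_{\cO_f}\Lb$ is nonzero, then so is its image in $\bigoplus_{v'\mid v}H^1(F'_{v'},V)\otimes_L\Lb$.
\end{lem}

\begin{proof}
Let $\mathcal{A}={\rm Res}_{F'/F}A$, and embed $F$ in $\overline\bQ\subset\bC_p$ by $v$. The pair $(\lambda,\psi)$ defines a homomorphism $\tau:\bQ_f[\Delta]\to\overline\bQ$, whose image is a number field $k$. By hypothesis, there is a point $x\in\mathcal{A}(F)$ of infinite order whose image in $\mathcal{A}(F)\otimes\bQ$ is killed by $\ker\tau$. Let $B$ be the identity component of the Zariski closure of $\cO_f[\Delta]x$. This is a nonzero abelian variety over $F$, on which $k$ acts up to isogeny.

As $V_pB$ is free over $k\otimes\bQ_p$, the $\tau$-eigenspace of $V_pB\otimes\overline\bQ_p$ is nonzero. It is contained in the $\tau$-eigenspace for $\mathcal{A}$, which is a twist of $V\otimes_L\Lb$ by a finite order character and hence irreducible. So the two are equal, and both Hodge--Tate weights occur at $v$. By the Hodge--Tate decomposition, $\tau$ occurs in ${\rm Lie}(B)\otimes_F\overline\bQ$.

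Let $\mathfrak{w}\subset{\rm Lie}(\mathcal{A})\otimes_F\overline\bQ$ be the sum of the eigenspaces other than that of $\tau$. If the image in the statement were zero, every point of $\cO_f[\Delta]x$ would have its logarithm in $\mathfrak{w}\otimes\bC_p$. Applying the analytic subgroup theorem to a finite set of generators, we would get ${\rm Lie}(B)\subset\mathfrak{w}$, a contradiction.
\end{proof}

\section{Main results}

\subsection{Proof of the conjecture in analytic rank at most one}

In this subsection and the next two we take $F=K$. Complex conjugation splits $H^1(\mathfrak{G},V)$ into eigenspaces $H^\pm$. Under the identifications $K_\pp=\bQ_p=K_\pb$, we have
\begin{equation}\label{eq:conj}
\loc_\pb(x)=\pm\loc_\pp(x)\quad\textrm{for $x\in H^\pm$,}\qquad\textrm{and}\qquad
\dim H^\pm=1+\dim\Sel_{\rm str}(K,V)^\pm.
\end{equation}
The second formula follows from the global Euler characteristic formula and Poitou--Tate duality, applied over $\bQ$ to $V$ and to its quadratic twist.

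\begin{prop}\label{prop:graph}
Assume that $a_p\neq0$ and that $\cX$ is infinite. Then $\Sigma=\{\pp,\pb\}$, and there is $c\in L[[X]]^\times$ such that
\begin{equation}\label{eq:graph}
c(0)^2=-\frac{u_\pb}{u_\pp}\qquad\textrm{and}\qquad
C^{-m_\pb}\cL_\pb(z)=c\cdot C^{-m_\pp}\cL_\pp(z)\quad\textrm{for all $z\in\bH$.}
\end{equation}
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:W}. If $\#\Sigma=1$, then $W$ would have dimension at most $1$ and contain every line of $\cK^2$. So $\#\Sigma=2$, $\bH'=\bH$ and $\dim W\leqslant2$.

The space $W$ contains nonzero vectors $(c_1e_1,c_2e_1)$ and $(c_1'e_2,c_2'e_2)$, which therefore span it. Some nonzero combination of them has both components on the line $\cK(e_1+e_2)$, and this forces $(c_1',c_2')$ to be proportional to $(c_1,c_2)$. Hence
\[
W=\{(c_1x,c_2x):x\in\cK^2\}.
\]
Isotropy gives $\kappa_\pp c_1c_1^\iota+\kappa_\pb c_2c_2^\iota=0$. So $c_1$ and $c_2$ are both nonzero, and $c=c_2/c_1$ satisfies $cc^\iota=-\kappa_\pp/\kappa_\pb$. Since $\iota$ preserves the $X$-adic valuation, $c$ is a unit of $L[[X]]$, and $c(0)^2=-u_\pb/u_\pp$.
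\end{proof}

\begin{lem}\label{lem:origin}
In the situation of Proposition~\ref{prop:graph}, let $z\in\bH[1/p]$ and $\varepsilon\in\{\pm1\}$.
\begin{enumerate}
\item If $\exp^*_\pb(z_\one)=\varepsilon\exp^*_\pp(z_\one)\neq0$, then $K_\infty$ is anticyclotomic and $c(0)=\varepsilon$.
\item If $m_\pp=m_\pb$, $z_\one\in\Sel(K,V)$ and $\log_\pb(z_\one)=\varepsilon\log_\pp(z_\one)\neq0$, then $K_\infty$ is anticyclotomic.
\end{enumerate}
\end{lem}

\begin{proof}
Put $m=m_\pp-m_\pb$. In case (1), setting $X=0$ in \eqref{eq:graph} gives $C^md_0=\varepsilon c(0)d_0$. The vectors $d_0$ and $Cd_0$ form a basis of $D$, so $C^m$ is the scalar $\varepsilon c(0)$. Taking determinants,
\[
p^m=c(0)^2=-u_\pb/u_\pp.
\]
The right-hand side is a unit. Hence $m=0$, $u_\pb=-u_\pp$ and $c(0)=\varepsilon$.

In case (2), compare the coefficients of $Xd_1$ in $\cL_\pb(z)=c\,\cL_\pp(z)$. By Lemma~\ref{lem:local}(3) we get $c(0)=\varepsilon u_\pb/u_\pp$. Thus $(u_\pb/u_\pp)^2=-u_\pb/u_\pp$, and again $u_\pb=-u_\pp$.
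\end{proof}

\begin{proof}[Proof of Theorem~A]
Let $r={\rm ord}_{s=1}L(f/K,s)\leqslant1$. By the theorems of Gross--Zagier \cite{GZ} and Kolyvagin--Logachev \cite{KoL}, applied to $f$ and its quadratic twist, $\Sha(A/K)$ is finite and $\Sel(K,V)=A(K)\otimes_{\cO_f}L$ has dimension $r$. By Lemma~\ref{lem:baker}, localization at each of $\pp$ and $\pb$ is injective on $\Sel(K,V)$. In particular, $\Sel_{\rm str}(K,V)=0$. So $H^+$ and $H^-$ are lines by \eqref{eq:conj}, and their elements lift to $\bH[1/p]$ by Lemma~\ref{lem:lift}.

Suppose that the Selmer corank is unbounded. By \eqref{eq:corank} and Lemma~\ref{lem:inj}, the set $\cX$ is infinite, so Proposition~\ref{prop:graph} applies. Since $r\leqslant1$, there is a sign $\varepsilon$ such that $H^\varepsilon\not\subset\Sel(K,V)$. By \eqref{eq:conj}, a lift of a generator of $H^\varepsilon$ satisfies the hypothesis of Lemma~\ref{lem:origin}(1). Hence $K_\infty$ is anticyclotomic and $c(0)=\varepsilon$. If $r=0$, this holds for both signs, which is impossible. So $r=1$ and $K_\infty$ is anticyclotomic.
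\end{proof}

\subsection{Arbitrary rank}

\begin{proof}[Proof of Theorem~B]
If the rank of $A(K_n)$ is unbounded, then infinitely many characters of $\Gamma$ occur in $A(K_\infty)\otimes_{\cO_f}\Lb$. By Lemma~\ref{lem:baker} the set $\cX$ is infinite, and (1) follows from Proposition~\ref{prop:graph}.

For (2), suppose that $\Sel(K,V)=A(K)\otimes_{\cO_f}L$ has dimension at most $2$. By Lemma~\ref{lem:baker} for the extension $K/\bQ$, each nonzero eigenspace $\Sel(K,V)^\pm$ has nonzero localization at $p$. We distinguish two cases.

Suppose first that both eigenspaces have dimension at most $1$. Then $\Sel_{\rm str}(K,V)=0$. So a generator of $H^+$ has nonzero localization and lifts to $\bH[1/p]$. By \eqref{eq:conj}, one of the two parts of Lemma~\ref{lem:origin} applies to the lift.

Otherwise $\Sel(K,V)=\Sel(K,V)^\varepsilon$ has dimension $2$ for some sign $\varepsilon$. Then $\Sel_{\rm str}(K,V)$ is a line, and $H^\varepsilon=\Sel(K,V)$ by \eqref{eq:conj}. The global Euler characteristic formula shows that $\bH$ has $\Lambda$-rank at least $2$, so by Lemma~\ref{lem:lift} there is $z\in\bH$ with $z_\one\notin\Sel_{\rm str}(K,V)$. If $z_\one\in H^\varepsilon$, then Lemma~\ref{lem:origin}(2) applies. If not, the dual exponentials of $z_\one$ are those of its nonzero component in $H^{-\varepsilon}$, and Lemma~\ref{lem:origin}(1) applies.

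In every case $K_\infty$ is anticyclotomic, contrary to our hypothesis.
\end{proof}

\subsection{The case $a_p=0$}

Theorem~\ref{thm:dense} is false when $a_p=0$, and the argument above yields only the following.

\begin{thm}\label{thm:ap0}
Assume \eqref{eq:spl}, $a_p=0$ and ${\rm ord}_{s=1}L(f/K,s)\leqslant1$, and let $K_\infty/K$ be a non-anticyclotomic $\bZ_p$-extension. Then there is $i\in\{1,2\}$ such that $\Sel_{\lambda^\infty}(A/K_n)$ and $\Sel_{\lambda^\infty}(A/K_{n-1})$ have the same corank for all large $n\equiv i\pmod2$.
\end{thm}

\begin{proof}
Suppose not. The first paragraph of the proof of Theorem~A still applies. By Lemma~\ref{lem:inj} and Proposition~\ref{prop:W}(3), $W$ meets both $(\cK e_1)^\Sigma$ and $(\cK e_2)^\Sigma$. Since $\dim W\leqslant\#\Sigma$, we have $\Sigma=\{\pp,\pb\}$, and $W$ is the sum of these two intersections.

As before, choose $z\in\bH[1/p]$ with $\exp^*_\pp(z_\one)=1$ and $\exp^*_\pb(z_\one)=\pm1$. Write $C^{-m_v}\cL_v(z)=x_ve_1+x'_ve_2$. Then $(x_ve_1)_v$ and $(x'_ve_2)_v$ both lie in $W$, and isotropy gives
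\[
u_\pp^{-1}x_\pp(0)x'_\pp(0)+u_\pb^{-1}x_\pb(0)x'_\pb(0)=0.
\]
Let $\nu(y)$ be the product of the two coordinates of $y\in D$. Then $\nu(Cy)=-p\,\nu(y)$, so $x_v(0)x'_v(0)=(-p)^{-m_v}\nu(d_0)$. Since $\varphi^2=-1/p$, the vector $d_0$ is a nonzero multiple of $(p-1)\delta-2p\varphi\delta$. Here $\varphi\delta=e_1$ and $\delta=-pe_2$, so $\nu(d_0)\neq0$. It follows that $(-p)^{m_\pp}u_\pp=-(-p)^{m_\pb}u_\pb$. Hence $m_\pp=m_\pb$ and $u_\pp=-u_\pb$, a contradiction.
\end{proof}

\subsection{General number fields}

\begin{proof}[Proof of Theorem~C]
The nondegeneracy of $b$ implies that $\Sel_{\rm str}(F,V)=0$. By Lemma~\ref{lem:lift}, the module $\widehat\bH=\bH\otimes_\Lambda L[[X]]$ is free over $L[[X]]$, and $\widehat\bH/X\widehat\bH=H^1(\mathfrak{G},V)$. The constant terms of the maps $\alpha_v$ and $\beta_v$ of Lemma~\ref{lem:local}(3) thus define $L$-linear maps
\[
\alpha,\beta:H^1(\mathfrak{G},V)\longrightarrow L^\Sigma,
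\]
where $\Sigma$ is now the set of all places above $p$. The kernel of $\alpha$ is $\Sel(F,V)$.

Suppose that the Selmer corank is unbounded. Then $\cX$ is infinite by Lemma~\ref{lem:inj}. Let $m$ be the common value of the $m_v$, and for $t\in L$ apply Proposition~\ref{prop:W}(2) to the line spanned by $C^{-m}(d_0+tXd_1)$. We obtain a nonzero $z\in\widehat\bH$ with $\beta_v(z)=t\alpha_v(z)$ for all $v$, and after dividing by a power of $X$ we may assume that $z\notin X\widehat\bH$. Thus $\beta-t\alpha$ has a nonzero kernel for every $t\in L$.

The same is then true with $t$ an indeterminate. So there is a polynomial $\sum_{j=0}^kx_jt^j$, with $x_j\in H^1(\mathfrak{G},V)$ and $x_k\neq0$, which is killed by $\beta-t\alpha$. With the convention $x_{-1}=0$, the top two coefficients give
\[
\alpha(x_k)=0,\qquad\beta(x_k)=\alpha(x_{k-1}).
\]
Hence $x_k\in\Sel(F,V)$, and $\exp^*_v(x_{k-1})=w_0s_v\log_v(x_k)$ for all $v\mid p$ by Lemma~\ref{lem:local}(3). For any $y\in\Sel(F,V)$, global reciprocity and \eqref{eq:tate} now give
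\[
0=\sum_{v\mid p}\log_v(y)\exp_v^*(x_{k-1})=w_0\,b(y,x_k).
\]
This contradicts the nondegeneracy of $b$.
\end{proof}

\begin{cor}\label{cor:dih}
Assume \eqref{eq:nord} and $a_p\neq0$. Let $F/K$ be a subextension of a ring class field, and suppose that $p$ splits completely in $F$. Assume that $\Sha(A/F)[\lambda^\infty]$ is finite, and that each character of $\Gal(F/K)$ occurs at most once in $A(F)\otimes_{\cO_f}\Lb$. Then the corank of $\Sel_{\lambda^\infty}(A/F_n)$, and hence the rank of $A(F_n)$, is bounded in the cyclotomic $\bZ_p$-extension of $F$.
\end{cor}

\begin{proof}
Here all the $s_v$ are equal to some $s\neq0$, so $b$ is invariant under $\Gal(F/\bQ)$. It therefore pairs the $\psi$-eigenspace of $\Sel(F,V)\otimes_L\Lb=A(F)\otimes_{\cO_f}\Lb$ only with the $\psi^{-1}$-eigenspace. Let $x$ span a nonzero $\psi$-eigenspace, and let $\rho\in\Gal(F/\bQ)$ be a complex conjugation, so that $\rho x$ spans the $\psi^{-1}$-eigenspace. By Lemma~\ref{lem:baker} for $F/K$, and because $x$ and $\rho x$ are eigenvectors, $\log_v(x)$ and $\log_v(\rho x)$ are nonzero for every $v\mid p$. Their product is unchanged when $v$ is moved by $\Gal(F/K)$ or by $\rho$, so it is independent of $v$. Thus
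\[
b(x,\rho x)=[F:\bQ]\cdot s\cdot\log_v(x)\log_v(\rho x)\neq0.
\]
So $b$ is nondegenerate, and Theorem~C applies.
\end{proof}

\end{document}
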